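\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\title[Unions of fewer than $\mathfrak b$ many $\mathsf S_1(\Gamma,\Gamma)$ sets]
{Unions of fewer than $\mathfrak b$ many $\mathsf S_1(\Gamma,\Gamma)$ sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\add}{add}
\newcommand{\SG}{\mathsf S_1(\Gamma,\Gamma)}
\newcommand{\addS}{\add(\SG)}
\newcommand{\addN}{\add(\mathcal N)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Pow}{\mathcal P(\omega)}
\newcommand{\bfrak}{\mathfrak b}
\newcommand{\cfrak}{\mathfrak c}
\newcommand{\gfrak}{\mathfrak g}
\newcommand{\hfrak}{\mathfrak h}
\newcommand{\pfrak}{\mathfrak p}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
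\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{assumption}[equation]{Assumption}
\newtheorem{question}[equation]{Question}
\newtheorem*{notation*}{Notation}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We study how many sets of reals with the covering property $\SG$ are needed
to form a union without it. This number lies between $\hfrak$ and $\bfrak$,
and it has been asked whether it always equals $\bfrak$.

We show that it does not. For any uncountable regular $\nu<\kappa$ in a model
of GCH, we force $\addN=\bfrak=\cfrak=\kappa$ together with an increasing chain
of $\nu$ many $\gamma$-sets whose union fails $\SG$.

We also raise the ZFC lower bound from $\hfrak$ to $\min\{\bfrak,\gfrak_f\}$.
In our models this bound is attained.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the additivity of a classical covering property of sets of
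reals. Our tool is a method of Goldstern, Kellner, Mej\'ia and
Shelah~\cite{GKMS}. They intersect a ccc forcing with the union of a short chain
of elementary submodels. This makes $\gfrak$ small, while the entries of
Cicho\'n's diagram keep their values, because witnesses for these values lie in
the first submodel. We show that the same operation can destroy the additivity
of a covering property.

\begin{definition}
Let $X$ be a set of reals. A \emph{cover} of $X$ is a cover by open sets, none
of which contains $X$.
\begin{enumerate}[(1)]
\item A cover is an \emph{$\omega$-cover} if every finite subset of $X$ is
  contained in one of its members.
\item A cover is a \emph{$\gamma$-cover} if it is infinite and every point of
  $X$ lies in all but finitely many of its members.
\item $X$ is a \emph{$\gamma$-set} if every $\omega$-cover of $X$ contains a
  $\gamma$-cover.
\item $X$ satisfies $\SG$ if for all $\gamma$-covers $\mathcal U_n$ ($n<\omega$)
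  there are $U_n\in\mathcal U_n$ such that $\{U_n:n<\omega\}$ is a
  $\gamma$-cover.
\item $\addS$ is the least size of a family of sets of reals satisfying $\SG$
  whose union does not satisfy it.
\item An ideal on $\omega$ that contains the finite sets is \emph{groupwise
  dense} if, for each partition of $\omega$ into finite intervals, it contains
  a union of infinitely many of the intervals. The least size of a family of
  groupwise dense ideals with no infinite set in common is
  $\gfrak_f$ (see~\cite{Brendle}).
\end{enumerate}
\end{definition}

For the other characteristics we refer to Blass~\cite{Blass}. Every $\gamma$-set
satisfies $\SG$, by Gerlits and Nagy~\cite{GN}. The following relations are
provable in ZFC:
\begin{equation}\label{eq:known}
\pfrak\le\hfrak\le\gfrak\le\gfrak_f,\qquad \addN\le\bfrak,\qquad
\hfrak\le\addS\le\bfrak.
\end{equation}
The lower bound for $\addS$ is due to Scheepers~\cite{Scheepers}. The upper
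bound holds because $\bfrak$ is the least size of a set of reals that fails
$\SG$, see~\cite{JMSS}.

This leaves the problem, recorded in Tsaban's survey~\cite{Tsaban}:
\emph{is $\addS=\bfrak$?} To our knowledge it has remained open. Our main result
(Theorem~\ref{thm:main}) gives a negative answer. Under GCH, for any regular
$\aleph_1\le\xi\le\nu<\kappa$ we force
\[
\pfrak=\xi\ \le\ \hfrak=\gfrak=\gfrak_f=\addS=\nu\ <\ \addN=\bfrak=\cfrak=\kappa .
\]
So no entry of Cicho\'n's diagram, other than $\aleph_1$, is a provable lower
bound for $\addS$. The counterexample is an \emph{increasing} union of
\emph{$\gamma$-sets}.

The reals of our model are those of a chain of inner models $V_i$ ($i<\nu$).
In each $V_i$ we define a set $X_i$ that defeats every selection, from one fixed
sequence of covers, that belongs to $V_i$. Thus $X_i$ fails $\SG$ in $V_i$. The
main point is that, in the final model, a single real outside $V_i$ makes $X_i$
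a $\gamma$-set. The union of all $X_i$ still defeats every selection.

The paper is organized as follows.
\smallskip

\noindent\textbf{S.~\ref{sec:prelim}: Preliminaries.} We collect what we need
about covers, define the initial forcing, and describe earlier work.
\smallskip

\noindent\textbf{S.~\ref{sec:sub}: Submodels.} We cut the initial forcing down
to obtain the chain of the $V_i$.
\smallskip

\noindent\textbf{S.~\ref{sec:lower}: The lower bound.} We prove
$\min\{\bfrak,\gfrak_f\}\le\addS$ in ZFC.
\smallskip

\noindent\textbf{S.~\ref{sec:upper}: The upper bound.} We construct the
$\gamma$-sets $X_i$.
\smallskip

\noindent\textbf{S.~\ref{sec:p}: $\pfrak$.} A product that adds no reals lowers
$\pfrak$, and we arrive at the main theorem.
\smallskip

\noindent\textbf{S.~\ref{sec:ext}: Extensions.} We treat clopen covers and
function spaces, and state what remains open.

\begin{notation*}
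We identify $\Pow$ with the Cantor set, and write $\Fin$ for the set of finite
subsets of $\omega$. We fix a bijection $(n,m)\mapsto\la n,m\ra$ from
$\omega\times\omega$ onto $\omega$. ``Almost all'' means all but finitely many.
If $I$ is an interval partition of $\omega$, then $I(n)$ is its $n$-th interval.
\end{notation*}

\section{Preliminaries}\label{sec:prelim}

\subsection{Covers}

Say that a sequence $(U_m)_{m<\omega}$ of open sets \emph{converges on $X$} if
each $x\in X$ lies in almost all $U_m$. The next two facts are standard.

\begin{fact}\label{fact:indexed}
$X$ satisfies $\SG$ iff the following holds: whenever $(U_{n,m})_{m<\omega}$
converges on $X$ for each $n$, there is $g\in\omega^\omega$ such that
$(U_{n,g(n)})_{n<\omega}$ converges on $X$.
\end{fact}

\begin{proof}
Any injective sequence from a $\gamma$-cover converges. Conversely, if no term
of a convergent sequence contains $X$, then its range is a $\gamma$-cover. This
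gives the implication from right to left.

For the other direction, if a row has a term containing $X$, select that term.
The remaining rows give $\gamma$-covers. We may assume that there are infinitely
many of them, and thin them out so that they are pairwise disjoint (as families
of subsets of $X$). Then every selection is injective, so it converges if its
range is a $\gamma$-cover.
\end{proof}

\begin{fact}\label{fact:codes}
Every $\omega$-cover of $X$ has a countable subfamily $\{U_n:n<\omega\}$,
enumerated injectively, such that each finite subset of $X$ is contained in
$U_n$ for infinitely many $n$.

Consequently, for a fixed $X$, both ``$X$ is a $\gamma$-set'' and ``$X$
satisfies $\SG$'' are unchanged by forcing that adds no reals.
\end{fact}

\begin{proof}
There are countably many finite unions of basic open sets. For each one that is
contained in a member of the cover, pick such a member. The result is a
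countable $\omega$-cover. If a finite set were contained in only finitely many
of its members, we could add to the set a point of $X$ outside each of these, a
contradiction. Finally, countable families of open sets, and selections from
them, are coded by reals.
\end{proof}

We use the following form of a lemma of Galvin and Miller~\cite{GM}.

\begin{lemma}\label{lem:GM}
Let $\Fin\subseteq Y\subseteq\Pow$ with $|Y|<\pfrak$. Let $U_n\subseteq\Pow$ be
open sets such that each finite subset of $Y$ is contained in $U_n$ for
infinitely many $n$. Then there are $n_0<n_1<\cdots$ and $0=k_0<k_1<\cdots$ such
that:
\begin{enumerate}[(a)]
\item $(U_{n_l})_{l<\omega}$ converges on $Y$.
\item For all $l$ and all $x\subseteq\omega$, if
  $x\cap[k_l,k_{l+1})=\emptyset$ then $x\in U_{n_l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A$ be an infinite pseudo-intersection of the sets $\{n:y\in U_n\}$ for
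$y\in Y$. Given $k_l$, choose $n_l\in A$ above the previous choices so that
$U_{n_l}$ contains every subset of $k_l$. As $U_{n_l}$ is open, there is
$k_{l+1}>k_l$ such that $\{x:x\cap k_{l+1}=s\}\subseteq U_{n_l}$ for each
$s\subseteq k_l$.
\end{proof}

Clause (b) says that finitely many clopen sets are included in $U_{n_l}$. By
compactness it is absolute, if the open sets are given by codes.

\subsection{The initial forcing}

A \emph{slalom} is a function $\varphi$ on $\omega$ with
$\varphi(n)\in[\omega]^{\le n}$. It \emph{localizes} $f\in\omega^\omega$ if
$f(n)\in\varphi(n)$ for almost all $n$. By a theorem of Bartoszy\'nski
(see~\cite{BJ}), $\addN$ is the least size of a subset of $\omega^\omega$ that
is not localized by a single slalom.

\begin{assumption}\label{asm}
GCH holds in $V$, and $\aleph_1\le\nu<\kappa$ are regular cardinals.
\end{assumption}

\begin{lemma}\label{lem:initial}
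Under Assumption~\ref{asm} there is a ccc finite support iteration
$(P_\alpha)_{\alpha\le\kappa}$, with $P_{\alpha+1}$-names $\dot\varphi_\alpha$,
$\dot I_\alpha$ and $\dot u_\alpha$ for $\alpha<\kappa$, such that the following
holds. Let $G$ be generic for $P:=P_\kappa$, and set $G_\alpha:=G\cap P_\alpha$.
\begin{enumerate}[(1)]
\item In $V[G]$ we have $\cfrak=\kappa^+$, and each set of fewer than $\kappa$
  reals belongs to $V[G_\alpha]$ for some $\alpha<\kappa$.
\item $V[G_{\alpha+1}]\models\pfrak=\kappa^+$.
\item $\varphi_\alpha$ is a slalom that localizes all of
  $\omega^\omega\cap V[G_\alpha]$.
\item $I_\alpha$ is an interval partition, and for every interval partition
  $J\in V[G_\alpha]$, almost every interval of $I_\alpha$ includes an interval
  of $J$.
\item $u_\alpha\subseteq\omega$ is infinite and is not split by any set in
  $V[G_\alpha]$.
\end{enumerate}
In particular, $V[G]\models\pfrak\ge\kappa$.
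\end{lemma}

\begin{proof}
Each iterand is the composition of three ccc posets of size at most $\kappa^+$:
\begin{itemize}
\item localization forcing, which adds $\varphi_\alpha$;
\item Mathias forcing relative to a nonprincipal ultrafilter, which adds
  $u_\alpha$;
\item the usual poset forcing $\mathrm{MA}+\cfrak=\kappa^+$.
\end{itemize}
The last one is available, since $2^\kappa=\kappa^+$ holds at every stage. The
slalom $\varphi_\alpha$ yields a dominating real over $V[G_\alpha]$, and hence
$I_\alpha$. Clause (1) follows from the ccc, the size of $P$ and the regularity
of $\kappa$. The final sentence follows from (1) and (2).
\end{proof}

In the language of~\cite{GKMS}, the sequences $(\varphi_\alpha)$, $(I_\alpha)$
and $(u_\alpha)$ are strong witnesses of type $\mathrm{COB}(\kappa,\kappa)$.

\subsection{History}

Galvin and Miller~\cite{GM} constructed $\gamma$-sets of size $\cfrak$ under
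Martin's axiom. Their sets consist of $\Fin$ together with a sequence of
increasingly sparse infinite sets, and ours have the same shape. Orenshtein and
Tsaban~\cite{OT} showed that $\pfrak=\bfrak$ suffices to get a $\gamma$-set of
size $\pfrak$. Jordan~\cite{Jordan} proved that the union of a countable
increasing chain of $\gamma$-sets is again a $\gamma$-set.

The closest earlier result on $\addS$ is by Miller and Tsaban~\cite{MT}. They
proved that in Laver's model every set of reals satisfying $\SG$ has size less
than $\bfrak$. So $\hfrak<\addS=\bfrak$ holds there, and the lower bound
in~\eqref{eq:known} can be strict. We show that the upper bound can be strict.

Two ingredients of our construction are borrowed. The chain of submodels in
Section~\ref{sec:sub} is that of~\cite[Lemma~6.3]{GKMS}. Using a new real to
select intervals that old sets cannot follow goes back to Blass's method for
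bounding $\gfrak$ from above~\cite{BlassSP}.

\section{Intersecting with a chain of submodels}\label{sec:sub}

We work under Assumption~\ref{asm}, with $P$ as in Lemma~\ref{lem:initial}. Let
$\chi$ be a large regular cardinal. Since $\kappa^{<\nu}=\kappa$, there is an
increasing sequence $(M_i)_{i<\nu}$ of elementary submodels of $H(\chi)$ such
that:
\begin{enumerate}[(i)]
\item Each $M_i$ has size $\kappa$ and is closed under sequences of length
  ${<}\nu$.
\item $\kappa\subseteq M_0$, and $M_0$ contains the iteration and the sequence
  of (nice) names
  $(\dot\varphi_\alpha,\dot I_\alpha,\dot u_\alpha)_{\alpha<\kappa}$.
\item $M_i\in M_{i+1}$.
\end{enumerate}
Set $M_\nu:=\bigcup_{i<\nu}M_i$. As $\nu$ is regular, $M_\nu$ satisfies (i) as
well.

Fix a $P$-generic $G$. We use the standard fact that $M_i[G]$ is an elementary
submodel of $H(\chi)^{V[G]}$ for all $i\le\nu$.

\begin{lemma}\label{lem:sub}
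For $i\le\nu$, the poset $P\cap M_i$ is a complete subforcing of $P$. The models
$V_i:=V[G\cap M_i]$ satisfy:
\begin{enumerate}[(a)]
\item $V_i$ and $M_i[G]$ have the same reals.
\item Each real of $V_\nu$ belongs to $V_i$ for some $i<\nu$.
\item $\varphi_\alpha,I_\alpha,u_\alpha\in V_0$ for all $\alpha<\kappa$.
\item For each $i<\nu$ there is $r_i\in 2^\omega\cap V_{i+1}\smallsetminus V_i$.
\item $V_\nu\models\pfrak\ge\nu$ and $\addN=\bfrak=\cfrak=\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
By elementarity, conditions in $P\cap M_i$ that are compatible in $P$ are
compatible in $P\cap M_i$. So a maximal antichain of $P\cap M_i$ is countable.
It therefore belongs to $M_i$, and by elementarity it is maximal in $P$.

Likewise, the nice $P\cap M_i$-names for reals are exactly the nice $P$-names
for reals that belong to $M_i$. This gives (a), and (b) and (c) follow.

For (d), the set $2^\omega\cap M_i[G]$ belongs to $M_{i+1}[G]$ and has size at
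most $\kappa$, whereas $\cfrak=\kappa^+$ in $V[G]$. Now use elementarity.

For (e), let $F\in V_\nu$ be a family of fewer than $\nu$ subsets of $\omega$,
any finitely many of which have infinite intersection. It is enumerated by a
ground model sequence of fewer than $\nu$ nice $P\cap M_\nu$-names, and this
sequence lies in $M_\nu$. So $F\in M_\nu[G]$. As $\pfrak\ge\kappa$ in $V[G]$,
there is an infinite pseudo-intersection of $F$ in $M_\nu[G]$, hence in $V_\nu$.

A set of fewer than $\kappa$ functions in $V_\nu$ lies in some $V[G_\alpha]$, so
it is localized by $\varphi_\alpha\in V_0$. Thus $\addN\ge\kappa$ in $V_\nu$.
Finally, $\cfrak\le|M_\nu|=\kappa$ in $V_\nu$, by counting nice names.
\end{proof}

\section{Dealing with the lower bound}\label{sec:lower}

The following ZFC result refines Scheepers's bound. The point is that the sets
from which a successful selection can be made form a groupwise dense ideal, and
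not just a dense open family.

\begin{theorem}\label{thm:lower}
$\min\{\bfrak,\gfrak_f\}\le\addS$.
\end{theorem}

\begin{proof}
Let $\lambda<\min\{\bfrak,\gfrak_f\}$, and let $X=\bigcup_{i<\lambda}X_i$, where
each $X_i$ satisfies $\SG$. Assume that $(U_{n,m})_{m<\omega}$ converges on $X$
for each $n$. Let $\mathcal I_i$ be the family of all $A\subseteq\omega$ for
which there is $h\in\omega^\omega$ with
\begin{equation}\label{eq:good}
(\forall x\in X_i)\,(\forall^\infty n)\,(\forall m\in A\smallsetminus h(n))\quad
x\in U_{n,m}.
\end{equation}
This family contains the finite sets and is closed under subsets. It is closed
under finite unions, as we can take the pointwise maximum of two witnesses.

We claim that $\mathcal I_i$ is groupwise dense. Given an interval partition
$J$, set
\[
W_{n,k}:=\bigcap\{U_{n',m}: n'\le n,\ m\in J(k)\}.
\]
For each $n$, the sequence $(W_{n,k})_{k\ge n}$ converges on $X_i$. By
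Fact~\ref{fact:indexed} there are $k(n)\ge n$ such that
$(W_{n,k(n)})_{n<\omega}$ converges on $X_i$. Let
$A:=\bigcup_n J(k(n))$, a union of infinitely many intervals of $J$. Choose
$h(n)$ above $\bigcup_{n'<n}J(k(n'))$.

Fix $x\in X_i$, and let $n$ be so large that $x\in W_{n',k(n')}$ for all
$n'\ge n$. Any $m\in A\smallsetminus h(n)$ lies in $J(k(n'))$ for some
$n'\ge n$, so $x\in W_{n',k(n')}\subseteq U_{n,m}$. Hence $A\in\mathcal I_i$, and
the claim is proved.

As $\lambda<\gfrak_f$, there is an infinite
$A\in\bigcap_{i<\lambda}\mathcal I_i$. Let $h_i$ witness~\eqref{eq:good} for $A$
and $X_i$. As $\lambda<\bfrak$, some $h$ eventually dominates all $h_i$. Set
$g(n):=\min(A\smallsetminus h(n))$. Then $(U_{n,g(n)})_{n<\omega}$ converges on
each $X_i$, and so on $X$.
\end{proof}

\section{Dealing with the upper bound}\label{sec:upper}

Fix an injective enumeration $(\sigma_n)_{n<\omega}$ of $2^{<\omega}$. Given an
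interval partition $I$, we label each $a\in I(n)$ with the string
$\sigma^I(a):=\sigma_n$. Note that $|\sigma^I(a)|$ tends to infinity with $a$.

\begin{definition}
Let $I$ be an interval partition and $r,z\in2^\omega$.
\begin{enumerate}[(1)]
\item $B(I,r):=\{a<\omega:\sigma^I(a)\subseteq r\}$. This is a union of
  infinitely many intervals of $I$.
\item An infinite $x\subseteq\omega$ has \emph{$I$-limit $z$} if, for each $k$,
  almost all $a\in x$ satisfy $z{\upharpoonright}k\subseteq\sigma^I(a)$.
\item For $g\in\omega^\omega$ and $u\subseteq\omega$, let
  $x(g,u):=\{\la n,g(n)\ra:n\in u\}$.
\end{enumerate}
\end{definition}

The $I$-limit of $x$, if there is one, is unique and is arithmetically definable
from $x$ and $I$.

\begin{lemma}\label{lem:limit}
\begin{enumerate}[(a)]
\item If $x$ has an $I$-limit $z\ne r$, then $x\cap B(I,r)$ is finite.
\item Let $W$ be a transitive model of ZFC containing $g$ and $I$, and let $u$
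  be an infinite set not split by any set in $W$. Then $x(g,u)$ has an
  $I$-limit.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), take $k$ with $z{\upharpoonright}k\ne r{\upharpoonright}k$. No string
extending $z{\upharpoonright}k$ is an initial segment of $r$.

For (b), let $A_\tau:=\{n:\tau\subseteq\sigma^I(\la n,g(n)\ra)\}$ for
$\tau\in2^{<\omega}$. These sets belong to $W$. For each $k$, the sets $A_\tau$
with $|\tau|=k$ partition a cofinite subset of $\omega$. So $u$ is almost
contained in exactly one of them, say in $A_{\tau_k}$. The strings $\tau_k$ form
a chain, and their union is the $I$-limit.
\end{proof}

We return to the setting of Section~\ref{sec:sub}. Each nice $P$-name for an
element of $\omega^\omega$ is a $P_\alpha$-name for some $\alpha<\kappa$. So for
$i<\nu$ we can choose, in $V$, a list $(\dot g^i_\alpha)_{\alpha<\kappa}$ (with
repetitions) of all such names in $M_i$, in such a way that $\dot g^i_\alpha$ is
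a $P_\alpha$-name. By elementarity we can take this list in $M_{i+1}$. Define
\[
x^i_\alpha:=x(g^i_\alpha,u_{\alpha+2}),
\]
and for $\delta\le\kappa$,
\[
X_i^\delta:=\Fin\cup\{x^{j}_\alpha: j\le i,\ \alpha<\delta\},\qquad
X_i:=X_i^\kappa .
\]
The sequence $(X_i)_{i<\nu}$ is increasing. It belongs to $V_\nu$, since it is
obtained by evaluating a ground model family of $P\cap M_\nu$-names. We also
have:
\begin{itemize}
\item $X_i\subseteq V_i$, by Lemma~\ref{lem:sub}(a,c).
\item $X_i^\delta\in M_{i+1}[G]$ for all $\delta$, because $M_{i+1}$ is closed
  under sequences of length ${<}\nu$ and so contains the sequence of the lists
  for $j\le i$.
\item If $\delta<\kappa$ is a limit ordinal, then $X_i^\delta\in V[G_\delta]$
  and $|X_i^\delta|<\kappa$, because $x^j_\alpha$ has a $P_{\alpha+3}$-name.
\end{itemize}

\begin{lemma}\label{lem:union}
In $V_\nu$, the set $X:=\bigcup_{i<\nu}X_i$ does not satisfy $\SG$.
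\end{lemma}

\begin{proof}
Consider the clopen sets $U_{n,m}:=\{x\subseteq\omega:\la n,m\ra\notin x\}$. Each
$x\in X$ is finite or codes the graph of a partial function. So
$(U_{n,m})_{m<\omega}$ converges on $X$ for each $n$.

Let $g\in\omega^\omega\cap V_\nu$. By Lemma~\ref{lem:sub}(a,b), $g=g^i_\alpha$
for some $i$ and $\alpha$. Then $x^i_\alpha\notin U_{n,g(n)}$ for all
$n\in u_{\alpha+2}$, so $(U_{n,g(n)})_{n<\omega}$ does not converge on $X$. Now
apply Fact~\ref{fact:indexed}.
\end{proof}

The next lemma is the heart of the paper.

\begin{lemma}\label{lem:gamma}
In $V_\nu$, each $X_i$ is a $\gamma$-set.
\end{lemma}

\begin{proof}
Given an $\omega$-cover of $X_i$ in $V_\nu$, let $(U_n)_{n<\omega}$ be as in
Fact~\ref{fact:codes}. We regard the $U_n$ as open subsets of $\Pow$, given by a
real code $c\in V_\nu$. Choose $j$ with $i<j<\nu$ and $c\in M_j[G]$. Choose a
limit ordinal $\delta<\kappa$ with $c\in V[G_\delta]$. Set $Y:=X_i^\delta$ and
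$I:=I_{\delta+1}$.
\smallskip

\noindent\emph{Covering the initial part.}
In $V[G_{\delta+1}]$ we have $|Y|<\pfrak$, so Lemma~\ref{lem:GM} applies there.
Together with Lemma~\ref{lem:initial}(4), it shows that in $V[G]$ there are
$n_0<n_1<\cdots$ and $0=k_0<k_1<\cdots$ such that:
\begin{enumerate}[(a)]
\item $(U_{n_l})_{l<\omega}$ converges on $Y$.
\item If $x\cap[k_l,k_{l+1})=\emptyset$, then $x\in U_{n_l}$.
\item Almost every interval of $I$ includes an interval $[k_l,k_{l+1})$.
\end{enumerate}
The parameters $c$, $Y$ and $I$ of this statement are in $M_j[G]$. By
elementarity, we can take the two sequences in $M_j[G]$, and thus in $V_\nu$.
\smallskip

\noindent\emph{Thinning out with the new real.}
Let $r_i$ be as in Lemma~\ref{lem:sub}(d), and set
\[
L:=\{l<\omega:[k_l,k_{l+1})\subseteq B(I,r_i)\}.
\]
Then $L\in V_\nu$, and $L$ is infinite by (c). We show that $(U_{n_l})_{l\in L}$
converges on $X_i$. By (a), only the points $x=x^{i'}_\alpha$ with $i'\le i$ and
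$\alpha\ge\delta$ have to be considered.

For such a point, both $g^{i'}_\alpha$ and $I=I_{\delta+1}$ belong to
$V[G_{\alpha+2}]$, and no set in this model splits $u_{\alpha+2}$. So $x$ has an
$I$-limit $z$, by Lemma~\ref{lem:limit}(b).

Since $x\in V_i$ and $I\in V_0$, we have $z\in V_i$. In particular $z\ne r_i$,
and Lemma~\ref{lem:limit}(a) shows that $x\cap B(I,r_i)$ is finite. Hence $x$ is
disjoint from $[k_l,k_{l+1})$ for almost all $l\in L$. By (b), $x\in U_{n_l}$ for
these $l$.

So $\{U_{n_l}:l\in L\}$ is a $\gamma$-cover of $X_i$ contained in the given
cover.
\end{proof}

\begin{corollary}\label{cor:ccc}
Under Assumption~\ref{asm}, the ccc poset $P\cap M_\nu$ forces
\[
\pfrak=\hfrak=\gfrak=\gfrak_f=\addS=\nu<\addN=\bfrak=\cfrak=\kappa .
\]
\end{corollary}

\begin{proof}
Work in $V_\nu$. Lemmas~\ref{lem:union} and~\ref{lem:gamma} give $\addS\le\nu$.
By Lemma~\ref{lem:sub}(e), $\nu\le\pfrak$ and $\nu<\bfrak$. Now
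Theorem~\ref{thm:lower} yields $\gfrak_f\le\addS$, and \eqref{eq:known} gives
the rest.
\end{proof}

\section{Products, dealing with \texorpdfstring{$\pfrak$}{p}}\label{sec:p}

By Fact~\ref{fact:codes}, our counterexample survives every forcing that adds no
reals. So we can separate $\pfrak$ from $\addS$ with the following result.

\begin{lemma}[{\cite[Lemmas~7.1--7.3]{GKMS}}]\label{lem:product}
Let $\xi=\xi^{<\xi}$ be uncountable. Let $R$ be a $\xi$-cc poset that forces
$\xi\le\pfrak=\hfrak=\nu$, and let $Q$ be the ground model tree $\xi^{<\xi}$.
Over the $R$-extension, $Q$ is ${<}\xi$-distributive, preserves cardinals and
cofinalities, and forces $\pfrak=\xi$ and $\hfrak=\nu$.
\end{lemma}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Assume GCH, and let $\aleph_1\le\xi\le\nu<\kappa$ be regular cardinals. Then
there is a cofinality preserving forcing extension in which
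\[
\pfrak=\xi\ \le\ \hfrak=\gfrak=\gfrak_f=\addS=\nu\ <\ \addN=\bfrak=\cfrak=\kappa .
\]
In this extension there is an increasing sequence of $\nu$ many $\gamma$-sets
whose union does not satisfy $\SG$.
\end{theorem}

\begin{proof}
Force with $(P\cap M_\nu)\times\xi^{<\xi}$. By Corollary~\ref{cor:ccc} and
Lemma~\ref{lem:product}, the extension has the same reals as $V_\nu$ and the
same cofinalities as $V$. Moreover:
\begin{itemize}
\item $\pfrak=\xi$, $\hfrak=\nu$ and $\cfrak=\kappa$.
\item $\addN=\bfrak=\kappa$. Indeed, the second factor has size $\xi<\kappa$. So
  each set of fewer than $\kappa$ reals is included in such a set from $V_\nu$,
  and there we have a localizing slalom.
\item Each $X_i$ is still a $\gamma$-set, and their union still fails $\SG$, by
  Fact~\ref{fact:codes}. Thus $\addS\le\nu<\bfrak$.
\item Theorem~\ref{thm:lower} now gives
  $\nu=\hfrak\le\gfrak\le\gfrak_f\le\addS\le\nu$.\qedhere
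\end{itemize}
\end{proof}

\section{Extensions}\label{sec:ext}

\subsection{Clopen covers}

One can weaken $\SG$ by considering only covers that consist of clopen sets.
The proof of Theorem~\ref{thm:lower} takes only finite intersections of the
given sets, so it applies to this variant as well. The covers in
Lemma~\ref{lem:union} are clopen. Hence, for subsets of the Cantor set, the
additivity of the clopen variant is also $\nu$ in the model of
Theorem~\ref{thm:main}.

\subsection{Function spaces}

Let $C_p(Z)$ be the space of continuous real functions on $Z$, with the topology
of pointwise convergence. A space has property $\alpha_2$ if, given countably
many nontrivial sequences converging to the same point, some sequence converging
to that point meets each of them in an infinite set. If $Z$ is a $\gamma$-set,
then $C_p(Z)$ is Fr\'echet--Urysohn~\cite{GN} and has property
$\alpha_2$~\cite{Scheepers}.

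\begin{corollary}
It is consistent with $\addN=\cfrak>\aleph_1$ that there are sets of reals $X_i$
($i<\omega_1$) such that each $C_p(X_i)$ is Fr\'echet--Urysohn and $\alpha_2$,
but $\prod_{i<\omega_1}C_p(X_i)$ is not $\alpha_2$.
\end{corollary}

\begin{proof}
Take $\nu=\aleph_1$. The restriction maps embed $C_p(X)$ into the product, and
$\alpha_2$ is hereditary. So it is enough to show that $C_p(X)$ is not
$\alpha_2$.

Let $f_{n,m}$ be the characteristic function of $X\smallsetminus U_{n,m}$, with
$U_{n,m}$ as in Lemma~\ref{lem:union}. These functions are continuous, nonzero
and pairwise distinct, and $\lim_m f_{n,m}=0$ for each $n$. Property $\alpha_2$
would give $g$ with $\lim_n f_{n,g(n)}=0$, which the proof of that lemma rules
out.
\end{proof}

\subsection{Intermediate values}

In Laver's model $\addS$ equals $\bfrak$, and in our models it equals $\hfrak$
and $\gfrak_f$. We do not know whether there are other possibilities.

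\begin{question}
Is $\hfrak<\addS<\bfrak$ consistent? Does $\addS<\bfrak$ imply
$\addS=\gfrak_f$?
\end{question}

\end{document}
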